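\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCA}{\ensuremath{\mathbf{RCA_0}}}
\newcommand{\WKL}{\ensuremath{\mathbf{WKL_0}}}
\newcommand{\RWKL}{\ensuremath{\mathbf{RWKL}}}
\newcommand{\DNR}{\ensuremath{\mathbf{DNR}}}
\newcommand{\WWKL}{\ensuremath{\mathbf{WWKL}}}
\newcommand{\upto}{\upharpoonright}

\begin{document}

\title[Separating DNR from RWKL]{Separating DNR from RWKL without Forcing or Priority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, due to Flood and Towsner and to Bienvenu, Patey, and Shafer, that \DNR{} does not imply the Ramsey-type weak K\"onig's lemma \RWKL: there is a computable instance of \RWKL{} and an $\omega$-model of \DNR{} containing no solution to it.

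The instance is a system of parity equations between adjacent bits. The positions of the equations are fixed in advance by Dekker's deficiency set, and each parity is chosen by comparing the sizes of two finite sets. No forcing or priority argument is needed. The proof also gives a computable instance such that a Martin-L\"of random oracle computes a solution exactly when it computes the halting problem.
\end{abstract}

\maketitle

\section{Introduction}

Weak K\"onig's Lemma (\WKL) asks for a path through an infinite binary tree. It can be weakened by allowing only trees of positive measure, which gives \WWKL, or by asking only for infinitely many positions on which some path is constant, which gives Flood's principle \RWKL{} \cite{Flood}. Both weakenings imply the existence of diagonally non-recursive functions (\DNR), and Flood asked whether \DNR{} implies \RWKL.

Flood and Towsner \cite[Section 4]{FT} showed that it does not. In its strongest form, their theorem gives a computable infinite tree $T$ and a Turing ideal which satisfies \DNR{} and contains no solution to $T$ as an instance of \RWKL. They build the ideal by the iterated forcing method of Lerman, Solomon, and Towsner \cite{LST}, and the tree by a finite injury argument. (Patey \cite{Patey} later extended this approach to \DNR{} functions bounded by any computable order.) In Section \ref{sec:main} we give a new proof of their theorem.

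The closest earlier work, and the simplest earlier proof we know of, is the independent argument of Bienvenu, Patey, and Shafer \cite[Section 6]{BPS}. They construct a computable bipartite graph for which almost no oracle enumerates an infinite homogeneous set, and take an ideal generated by random sets. We take two ideas from them: the use of measure, and the observation that one of the two ways of joining two components defeats half of the oracles which have chosen points in both. Their graph also comes from a finite injury argument. There is a requirement for each enumeration operator, which waits for enough oracles to produce vertices, locks those vertices against weaker requirements, waits for a second supply of vertices, and then merges components.

The difficulty in such a construction is that components must be joined often enough to defeat the oracles, yet must all stay finite. Our observation is that this does not have to be arranged by watching the oracles. We fix the schedule of joins in advance, using Dekker's deficiency set \cite{Dekker} of a non-computable c.e.\ set $K$, and choose only the parity of each join, greedily. An oracle which enumerates a solution then either survives infinitely many of these choices or computes $K$, and both events have probability $0$. There are no requirements, restraints, or injuries, and the construction never waits for anything.

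In Section \ref{sec:more}, which is not needed for the main theorem, we check that nothing is lost relative to \cite{BPS}: the separation holds for \WWKL{} and for graph coloring. We also determine exactly which Martin-L\"of random oracles solve our instance.

\section{Principles and Definitions}

A \emph{tree} is a subset of $2^{<\omega}$ closed under initial segments. A \emph{Turing ideal} is a non-empty collection of sets closed under $\oplus$ and downward under $\leq_T$; these are the second order parts of the $\omega$-models of \RCA{} \cite{Simpson}. We write $\mu$ for the fair coin measure on $2^\omega$.

\begin{definition}
A \emph{solution} to a tree $T$ is an infinite set $H$ such that, for every $n$, some $\sigma\in T$ of length $n$ is constant on $H\cap[0,n)$. \RWKL{} says that every infinite tree has a solution.

A total function $f$ is \emph{$\mathrm{DNR}^Y$} if $f(e)\neq\Phi^Y_e(e)$ whenever $\Phi_e^Y(e)$ converges. \DNR{} says that for every $Y$ there is a $\mathrm{DNR}^Y$ function.
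\end{definition}

It is convenient to combine all enumeration operators into one.

\begin{definition}
Let $U^{0^e1X}=W_e^X$, the $e$-th set c.e.\ in $X$, and let $U^{000\cdots}=\emptyset$. We write $U^X_s$ for the part of $U^X$ enumerated in $s$ steps. This finite set increases with $s$ and can be computed from the string $X\upto s$.
\end{definition}

We use two textbook facts about measure. The first is the Borel--Cantelli lemma: if $\sum_s\mu(B_s)<\infty$ then almost every $X$ belongs to only finitely many $B_s$. The second is due to de Leeuw, Moore, Shannon, and Shapiro \cite{dLMSS} and to Sacks \cite{Sacks}; we recall the usual proof.

\begin{lemma}\label{lem:cone}
If $K$ is not computable then $\{X\mid K\leq_T X\}$ is null.
\end{lemma}
\begin{proof}
Otherwise some set $\{X\mid\Phi_e^X=K\}$ has positive measure, and so fills more than half of some basic open set. Then $K(n)=i$ iff $\Phi^X_e(n)\downarrow=i$ on more than half of that basic open set. This is a c.e.\ condition on $n$ and $i$, so $K$ is computable.
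\end{proof}

\section{\texorpdfstring{\DNR{} does not imply \RWKL}{DNR does not imply RWKL}}\label{sec:main}

\subsection{The Tree}

Fix a computable injection $k:\omega\to\omega$ whose range $K$ is not computable. Its \emph{deficiency set} \cite{Dekker} is the c.e.\ set
\[D=\{x\mid \exists y>x\ \ k(y)<k(x)\}.\]
This set is infinite, since otherwise $k$ would be eventually increasing and $K$ would be computable. It is coinfinite, since for each $a$ the $x\geq a$ minimizing $k(x)$ is not in $D$. Fix a computable enumeration $d_0,d_1,\ldots$ of $D$ without repetitions, and let $D_s=\{d_t\mid t<s\}$.

In the next subsection we choose a computable sequence of bits $v_0,v_1,\ldots$. Our tree $T$ consists of those $\sigma\in2^{<\omega}$ such that
\begin{equation}\label{eq:tree}
\sigma(d_s+1)\equiv\sigma(d_s)+v_s\pmod 2\quad\text{whenever }\max(s,d_s+1)<|\sigma|.
\end{equation}
Whichever bits we choose, $T$ is a computable tree. It is infinite because the $d_s$ are distinct, so all the equations can be solved from left to right.

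\begin{definition}
An interval $[a,b)$ \emph{closes at $s$} if $d_s\in[a,b)\subseteq D_{s+1}$. Such an interval is \emph{odd} if $\sum_{t\,:\,d_t\in[a,b)}v_t$ is odd.
\end{definition}

If $[a,b)$ closes at $s$ then its parity depends only on $v_0,\ldots,v_s$, and changing $v_s$ changes its parity. If it is odd then adding the equations \eqref{eq:tree} along $[a,b)$ shows that $\sigma(a)\neq\sigma(b)$ for every $\sigma\in T$ longer than $\max(s,b)$. Therefore \emph{no solution to $T$ contains both $a$ and $b$ when $[a,b)$ is odd}.

\subsection{Choosing the Parities}

If $a,b\in U_s^X$ and $[a,b)$ closes at $s$, we think of the oracle $X$ as having bet on the value of $v_s$. We choose $v_s$ so that at least half of the betting oracles lose, and we ignore the losers from then on.

\begin{definition}
We define $v_s$ and sets $L_s\subseteq B_s\subseteq2^\omega$ by recursion on $s$.
\begin{itemize}
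\item $B_s$ is the set of $X\notin\bigcup_{t<s}L_t$ such that some interval $[a,b)$ with $a,b\in U^X_s$ closes at $s$.
\item For $i\in\{0,1\}$, $L_s^i$ is the set of $X\in B_s$ for which setting $v_s=i$ would make some such interval odd.
\item $v_s=0$ if $\mu(L^0_s)\geq\mu(L^1_s)$ and $v_s=1$ otherwise, and $L_s=L_s^{v_s}$.
\end{itemize}
\end{definition}

By induction, membership of $X$ in each of these sets can be decided from $X\upto s$, uniformly in $s$. So $v_s$ is found by counting strings of length $s$, and the sequence $v_0,v_1,\ldots$ is computable. This completes the construction of $T$.

Since $B_s=L_s^0\cup L_s^1$ and the sets $L_s$ are pairwise disjoint,
\begin{equation}\label{eq:sum}
\sum_s\mu(B_s)\leq2\sum_s\mu(L_s)\leq2.
\end{equation}
(This accounting is reminiscent of the halving method for predicting a sequence \cite{BF}.)

\subsection{Oracles which Enumerate Solutions}

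An oracle which enumerates a solution and stops betting can find intervals that never close. By Dekker's argument, this is enough to compute $K$.

\begin{lemma}\label{lem:key}
If $U^X$ is a solution to $T$ and $X$ belongs to only finitely many $B_s$, then $K\leq_T X$.
\end{lemma}
\begin{proof}
Since $U^X$ is a solution, $X$ belongs to no $L_t$. Fix $s_0$ so that $X\notin B_t$ for all $t\geq s_0$. Given $n$, use $X$ to search for $s\geq s_0$ and $a<b$ in $U_s^X$ such that
\[k(x)>n\text{ for all }x\in[a,b),\qquad\text{and}\qquad[a,b)\not\subseteq D_s.\]
The search succeeds because $U^X$ is infinite: the first condition holds once $a$ is large, as $k$ is injective, and the second then holds once $b$ is large, as $D$ is coinfinite.

If the interval we find were contained in $D$, it would close at some $t\geq s$, and we would have $X\in B_t$. So there is an $x\in[a,b)\setminus D$, and therefore $k(y)>k(x)>n$ for all $y\geq b$. Hence $n\in K$ iff $n\in\{k(0),\ldots,k(b-1)\}$.
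\end{proof}

\begin{theorem}\label{thm:null}
For almost every $X$, no solution to $T$ is c.e.\ in $X$.
\end{theorem}
\begin{proof}
By \eqref{eq:sum} and Borel--Cantelli, almost every $X$ belongs to only finitely many $B_s$. By Lemma \ref{lem:cone}, almost every $X$ fails to compute $K$. So by Lemma \ref{lem:key}, $N=\{X\mid U^X\text{ is a solution to }T\}$ is null. The oracles which enumerate a solution form the set $\bigcup_e\{X\mid 0^e1X\in N\}$, which is therefore also null.
\end{proof}

\subsection{The Turing Ideal}

The last step is standard. It rests on Ku\v{c}era's observation that random sets compute diagonally non-recursive functions \cite{Kucera}. (See \cite{Typicality} for a general treatment of the passage from null sets to $\omega$-models.)

\begin{theorem}\label{thm:main}
There is a computable infinite tree $T$ and a Turing ideal $\mathcal I$ such that $\mathcal I$ satisfies \DNR{} and no member of $\mathcal I$ is a solution to $T$.
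\end{theorem}
\begin{proof}
Let $T$ be the tree above. Choose $X_0,X_1,\ldots\in2^\omega$ independently at random, let $Z_n=X_0\oplus\cdots\oplus X_n$, and let
\[\mathcal I=\{Y\mid\exists n\ Y\leq_T Z_n\}.\]
We show that this ideal works with probability $1$. Each $Z_n$ has distribution $\mu$, so by Theorem \ref{thm:null}, almost surely $\mathcal I$ contains no solution to $T$.

Now fix $n$, the value of $Z_n$, and one of the countably many $Y\leq_T Z_n$. Let $f(e)$ be the number whose binary digits are the first $e+1$ bits of $X_{n+1}$. The probability that $f(e)=\Phi^Y_e(e)$ is at most $2^{-e-1}$, so almost surely this happens for only finitely many $e$. Changing those values gives a $\mathrm{DNR}^Y$ function computable from $X_{n+1}$. So almost surely $\mathcal I$ satisfies \DNR.
\end{proof}

\begin{cor}
\RWKL{} is not provable in $\RCA+\DNR$.
\end{cor}

\section{Other Consequences}\label{sec:more}

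Bienvenu, Patey, and Shafer \cite{BPS} prove a stronger separation. In place of \DNR{} they have \WWKL, which says that a tree has a path if its levels have density bounded away from $0$. In place of \RWKL{} they have its consequence $\mathbf{RCOLOR}_2$, which asks, given an infinite bipartite graph, for an infinite set of vertices on which some proper $2$-coloring is constant. (The coloring need not belong to the model.) The same ideal gives their result.

\begin{prop}
Almost surely, the ideal $\mathcal I$ in the proof of Theorem \ref{thm:main} satisfies \WWKL{} and contains no solution to a certain computable instance of $\mathbf{RCOLOR}_2$.
\end{prop}
\begin{proof}
Fix $Z_n$ and a tree $S\leq_T Z_n$ whose set of paths has positive measure. By Kolmogorov's zero--one law, almost surely $X_{n+1}$ differs finitely from a path through $S$. This gives \WWKL.

Form a computable graph by starting with a copy of $\omega$ and, for each $s$, joining $d_s$ to $d_s+1$ by a path with $2+v_s$ edges through new vertices. This graph has no cycles, and each proper $2$-coloring restricts on $\omega$ to a path through $T$. Suppose such a coloring is constant on an infinite set $H$. Then it is constant on $H\cap\omega$, and also on the set of vertices in $\omega$ with a neighbor in $H$. One of these two sets is infinite, since each new vertex has a neighbor in $\omega$ and all degrees are at most $2$. So some solution to $T$ is c.e.\ in $H$, and by Theorem \ref{thm:null}, almost surely no such $H$ belongs to $\mathcal I$.
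\end{proof}

The estimate \eqref{eq:sum} is effective, so we can say exactly which random oracles compute solutions. We use Solovay's characterization of randomness (see \cite[Section 6.2]{DH}): a Martin-L\"of random set belongs to only finitely many members of any uniformly c.e.\ sequence of open sets whose measures have a finite sum.

\begin{theorem}\label{thm:ML}
A Martin-L\"of random set $X$ computes a solution to $T$ iff $K\leq_T X$.
\end{theorem}
\begin{proof}
Suppose $W_e^X$ is a solution. The sequence $0^e1X$ is also Martin-L\"of random, so by \eqref{eq:sum} it belongs to only finitely many $B_s$. By Lemma \ref{lem:key} it computes $K$, and so does $X$.

Conversely, $K$ computes $D$, since $x\in D$ iff some element of $K$ below $k(x)$ is missing from $\{k(0),\ldots,k(x)\}$. So $K$ computes the path $P$ through $T$ given by $P(n)=\sum_{s\,:\,d_s<n}v_s\bmod 2$. One of $P^{-1}(0)$ and $P^{-1}(1)$ is infinite, and is therefore a solution.
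\end{proof}

Here $K$ can be any non-computable c.e.\ set. When $K$ is the halting problem, Theorem \ref{thm:ML} is the analog for \RWKL{} of Stephan's theorem \cite{Stephan} that a Martin-L\"of random set has PA degree iff it computes the halting problem.

\section{Further Questions}

Patey \cite{Patey} shows that for every computable non-decreasing unbounded $h$, the principle $h$-\DNR, which asks for diagonally non-recursive functions bounded by $h$, does not imply \RWKL. The proof of Theorem \ref{thm:main} gives this for $h(e)=2^{e+1}$. It does not give the full result, since for sufficiently slow-growing $h$ almost no oracle computes such a function (see the discussion in \cite{Patey}).

\begin{question}
Given a computable non-decreasing unbounded $h$, can the bits $v_s$ in \eqref{eq:tree} be chosen, again without a priority argument, so that some Turing ideal satisfies $h$-\DNR{} and contains no solution to $T$?
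\end{question}

\end{document}
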